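\documentclass[onecolumn,pra,aps]{revtex4-1}
\usepackage{amssymb,amsmath}
\renewcommand{\k}{{\bf k}}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\mim}{m_\text{im}}
\newcommand{\tf}{\tau_F}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Exact short-time dynamics of an impurity in a Fermi sea beyond two-body physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ramsey response of a mobile impurity that is suddenly coupled to an ideal Fermi gas. The response is known to start as $t^{3/2}$, a law fixed by two-body scattering. We show that its expansion in the number of participating fermions converges at short real times, at any temperature, whenever the zero-range model obeys a known stability bound. This includes equal masses and all heavier impurities. The terms with one, two, three and four fermions start no earlier than $t^{3/2}$, $t^4$, $t^{13/2}$ and $t^9$. We obtain the two-fermion term at unitarity in closed form, which determines the many-body response through order $t^6$. Its leading $t^4$ coefficient is independent of the scattering length and is a single integral of elementary functions. It follows that the one particle-hole approximation first fails at order $t^4$, where it misses about $1.4\%$ of this coefficient for equal masses. For a finite effective range, we determine the response through order $t^5$ at every mass ratio.
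\end{abstract}

\maketitle

\section{Introduction}

Few exact results are available for strongly interacting fermions out of equilibrium. Ultracold atoms give such results a direct use, since the Hamiltonian is known and the Fermi time $\tf=\hbar/\varepsilon_F$ can be resolved. A basic example is an impurity whose interaction with a Fermi sea is switched on at $t=0$. Ramsey interferometry then measures the overlap~\cite{Goold,Knap}
\begin{align}
S(t)=\big\langle e^{i\hat H_0t}e^{-i\hat Ht}\big\rangle ,
\end{align}
where $\hat H_0$ and $\hat H$ are the Hamiltonians before and after the quench, and the average is taken in the initial state. This signal has been recorded for $^{40}$K~\cite{Cetina} and, very recently, $^{133}$Cs~\cite{Rautenberg} impurities in $^6$Li. We set $\hbar$, $k_B$ and the volume to unity.

Parish and Levinsen~\cite{PL} found from the high-frequency tail of the spectral function that $1-S(t)\propto t^{3/2}$ at a broad Feshbach resonance. For a finite effective range they obtained the terms of order $t^2$ and $t^{5/2}$. Skou \emph{et al.}~\cite{Skou}, building on Ref.~\cite{Braaten}, later gave the full dependence of the two-body term on the scattering length $a$ for medium particles at rest. To our knowledge, the exact short-time results for a mobile impurity in three dimensions remain limited to first order in the density, and the experiment of Ref.~\cite{Rautenberg} is compared with the $t^{3/2}$ law.

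Beyond that order, functional determinants solve the static impurity~\cite{Knap}, and have been extended approximately to finite mass~\cite{MassGap}. Otherwise one truncates the number of particle-hole excitations~\cite{Chevy,PL,Liu,Hu}, as in the truncated basis method (TBM), or evaluates three-body terms of the virial expansion numerically at high temperature~\cite{Sun,Mulkerin}. These approaches do not bound the terms they omit.

Here we derive a short-time expansion with a controlled remainder at every order, and we calculate its three-body part. Let $m$ and $\mim$ be the fermion and impurity masses, $m_r$ the reduced mass, and
\begin{align}
u=\sin\phi=\frac{m}{m+\mim}.
\end{align}
At a broad resonance with $\mim/m\geq0.36$, we show that
\begin{align}
S(t)=1+S_1(t)+S_2(t)+O(t^{13/2}),
\label{eq:main}
\end{align}
where $S_1$ and $S_2$ are fixed by the two- and three-body problems in vacuum. At unitarity we obtain both functions explicitly. For an impurity at rest and zero temperature, the first terms are
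\begin{align}
S(t)=1-\frac{8e^{-i\pi/4}}{9\pi^{3/2}}(\mu x)^{3/2}\left[1+\frac{3i}{25}\frac{x}{\mu}-\frac{9}{490}\frac{x^2}{\mu^2}\right]
+\frac{\C}{45\pi^2}(\mu x)^4+O(x^{9/2}),
\label{eq:intro}
\end{align}
with $x=t/\tf$ and $\mu=m/m_r$. The first term in the bracket is the result of Ref.~\cite{PL}. The three-body coefficient is
\begin{align}
\C=\frac{\cos^5\phi}{6}\int_0^\infty\! ds\,s^2(1+s^2)\frac{\eta_1(s)}{1-\eta_1(s)},\qquad
\eta_1(s)=\frac{s\cosh s\phi-\cot\phi\,\sinh s\phi}{\sin\phi\cos\phi\,(1+s^2)\sinh(\pi s/2)} .
\label{eq:C}
\end{align}
A term of order $t^3$, which would be expected at second order in the density, is forbidden by the Pauli principle.

We define the model in Sec.~\ref{sec:model} and establish the expansion in Sec.~\ref{sec:cluster}. Its coefficients are calculated in Sec.~\ref{sec:short}, which also treats a finite effective range. Section~\ref{sec:tbm} gives the leading error of the TBM, and Sec.~\ref{sec:outlook} discusses limitations. The convergence estimates are proved in the appendices.

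\section{Model}
\label{sec:model}

We use the two-channel model of Ref.~\cite{PL}, in units where $2m_r=1$:
\begin{align}
\hat H=\sum_\k\left[\epsilon_{\k,\rm im}\hat c^\dag_\k\hat c_\k+\epsilon_\k\hat f^\dag_\k\hat f_\k+(\epsilon_{\k,\rm M}+\nu)\hat d^\dag_\k\hat d_\k\right]
+\sum_{q<\Lambda}\left(\hat B^\dag_\q\hat f_\q+\hat f^\dag_\q\hat B_\q\right),
\end{align}
with $\hat B^\dag_\q=g\sum_\k\hat d^\dag_{\k+\q}\hat c_\k$. The operators $\hat c$, $\hat f$ and $\hat d$ refer to the impurity, the fermions and the closed-channel molecule. Their dispersions are $uk^2$, $(1-u)k^2$ and $u(1-u)k^2$. The cutoff is removed at fixed scattering length and range parameter,
\begin{align}
\frac1{4\pi a}=-\frac{\nu}{g^2}+\sum_{q<\Lambda}\frac1{q^2},\qquad R^*=\frac{4\pi}{g^2},
\end{align}
and a broad resonance is the subsequent limit $R^*\to0$. Initially the impurity has momentum $\p$ and the gas has Fermi-Dirac occupations $n_\q$ at a temperature $T\geq0$. The density is $n=\sum_\q n_\q$, and averages $\langle\cdots\rangle$ over fermion momenta carry the weight $n_\q/n$.

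Let $H(\PP,1/a)$ be the Hamiltonian of the impurity and a finite number of fermions in vacuum, at total momentum $\PP$. We measure positions from the impurity. Then $\hat B_\q^\dag$ becomes an operator $B^\dag$ that does not depend on $\q$, accompanied by the shift $\PP\to\PP+\q$, and
\begin{align}
H(\PP,1/a)=H(\PP,0)-\frac{B^\dag B}{4\pi a}.
\label{eq:Ha}
\end{align}
For $R^*=0$ this is an identity between quadratic forms, and $B$ extracts the amplitude of the $1/r$ singularity of the wave function. Eliminating the open channel gives
\begin{align}
B(H+E)^{-1}B^\dag=\Phi(E)^{-1},\qquad
\Phi(E)=\Phi_0(E)-\frac1{4\pi a}+\frac{R^*}{4\pi}(E+H_d).
\label{eq:Phi}
\end{align}
Here $\Phi_0$ is the Skorniakov--Ter-Martirosian (STM) operator at unitarity~\cite{STM}, and $H_d\geq0$ is the kinetic energy of the molecule and the remaining fermions.

Our many-body estimate at $R^*=0$ uses Theorem~1 of Moser and Seiringer~\cite{MS}. It provides an explicit function $\gamma$ of the mass ratio with the following property. If $\gamma>0$, then for \emph{any} number of fermions the zero-range form is closed, and $\Phi_0(E)\geq\gamma\sqrt E/4\pi$ for all $E>0$. They show analytically that $\gamma>0$ for $\mim/m\geq1.76$, and their numerical evaluation of $\gamma$ extends this to $\mim/m\geq0.36$. We assume $\gamma>0$ whenever $R^*=0$.

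The last term in Eq.~\eqref{eq:Phi} is positive, so $H(\PP,1/a)\geq-1/(\gamma a)^2$ for all $R^*\geq0$. Inserting Eq.~\eqref{eq:Ha} and optimizing over $a>0$, we find for normalized $\psi$
\begin{align}
\|B\psi\|^2\leq\frac{8\pi}{\gamma}\sqrt h,\qquad h=\langle\psi|H(\PP,0)|\psi\rangle\geq0 .
\label{eq:contact}
\end{align}

\section{Cluster expansion}
\label{sec:cluster}

\subsection{Expansion in the number of fermions}

We start at finite volume, cutoff and $g$, and apply Wick's theorem to the Dyson series for $S(t)$. Each fermion line equals $[\Theta(t-t')-n_\q]e^{-i\epsilon_\q(t-t')}$. As in the in-medium and virial expansions of Refs.~\cite{Kaiser,Leyronas}, we sort the diagrams by their number $N$ of occupation factors:
\begin{align}
S(t)=1+\sum_{N\geq1}S_N(t),\qquad
S_N(t)=\frac1{N!}\sum_{\q_1,\dots,\q_N}n_{\q_1}\cdots n_{\q_N}\,U_N(it;Y)\Big|_{\q_i'=\q_i}.
\label{eq:cluster}
\end{align}
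The amplitude $U_N(\tau;Y)$ describes the absorption from the medium of fermions $\q_1,\dots,\q_N$ and the emission into it of $\q_1',\dots,\q_N'$, during an imaginary time $\tau$. The list $Y=(\{\q_i\},\{\q_i'\},\p,1/a)$ collects its arguments of dimension momentum.

All other fermion lines are vacuum lines, which sum to the exact vacuum evolution between the $2N$ vertices. Denoting by a tilde the Laplace transform from $\tau=it$ to $E$, we thus have
\begin{align}
\tilde U_N(E;Y)=\sum_{\rm orderings}\pm\langle0|G_{2N}B^\#G_{2N-1}\cdots G_1B^\#G_0|0\rangle,\qquad
G_j=\frac1{H(\PP_j,1/a)-\mathcal E_j+E}.
\label{eq:chain}
\end{align}
The state $|0\rangle$ is the impurity alone, and $B^\#$ is $B^\dag$ for an absorption and $B$ for an emission. The sum runs over the $(2N)!$ orderings of the vertices, with the sign of the permutation. Starting from $(\PP_0,\mathcal E_0)=(\p,\epsilon_{\p,\rm im})$, an absorption adds $(\q_i,\epsilon_{\q_i})$ and an emission subtracts $(\q'_i,\epsilon_{\q'_i})$. By construction, $U_N$ is antisymmetric in the $\q_i$ and, separately, in the $\q_i'$.

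\subsection{Convergence in real time}

For $R^*>0$ we have $\|B\|=g$, and the real-time evolution between vertices is unitary. Each ordering contributes at most $(gt)^{2N}/(2N)!$, so that
\begin{align}
|S_N(t)|\leq\frac{(g^2nt^2)^N}{N!}.
\label{eq:easy}
\end{align}
This holds for all masses, volumes and cutoffs. The thermodynamic limit and the limit $\Lambda\to\infty$ may therefore be taken term by term.

At a broad resonance $g$ diverges and Eq.~\eqref{eq:easy} gives no information. We use instead the scale invariance of the zero-range model. Equation~\eqref{eq:Ha} shows that $B^\dag B$ scales as a momentum, and hence
\begin{align}
U_N(\zeta^2\sigma;Y)=\zeta^{3N}U_N(\sigma;\zeta Y).
\label{eq:scale}
\end{align}
In Appendix~\ref{app:bound} we prove that $U_N(\sigma;Y)$ is an entire function of $Y$ for ${\rm Re}\,\sigma>0$. We can then take $\zeta$ complex, in the spirit of complex scaling~\cite{Balslev}. This moves the time off the real axis, where the evolution is damped, at the price of complex momenta. A rotation by an angle of order $1/N$ balances the two effects and gives
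\begin{align}
|S_N(t)|\leq e^{C|t|p^2}\Big[C|t|^{3/2}e^{C|t|/a^2}\sum_\q n_\q e^{C|t|q^2}\Big]^N,\qquad {\rm Im}\,t\leq0,
\label{eq:bound}
\end{align}
where $C$ depends only on the mass ratio. The series \eqref{eq:cluster} thus converges geometrically for $|t|$ below some $t_0>0$, at any temperature. Appendix~\ref{app:limit} shows that its sum is the $R^*\to0$ limit of $S(t)$.

\subsection{Consequences of the Pauli principle}

By Eq.~\eqref{eq:scale}, $U_N(\tau;Y)=\tau^{3N/2}U_N(1;\sqrt\tau\,Y)$. The short-time expansion of $S_N$ is therefore a Taylor expansion in $Y$. It may be summed over momenta term by term at small $t$, since $U_N(1;Y)$ grows at most like $e^{C_N|Y|^2}$ by Eq.~\eqref{eq:Ubound}.

An antisymmetric polynomial in $N$ vectors is a sum of Slater determinants of distinct monomials. Its degree is at least $L_N=0,1,2,3,5,\dots$ for $N=1,2,3,4,5,\dots$. This applies to both the incoming and the outgoing momenta, so the Taylor series has no terms of degree below $2L_N$. Consequently
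\begin{align}
S_N(t)=O(t^{\Delta_N}),\qquad \Delta_N=\tfrac32N+L_N=\tfrac32,\ 4,\ \tfrac{13}2,\ 9,\ \tfrac{25}2,\dots
\label{eq:pauli}
\end{align}
These are the ground-state energies of $N$ free fermions in a unit harmonic trap, as one would anticipate from the operator-state correspondence~\cite{Nishida}.

Now fix $N_0$ and choose $N_1$ with $3N_1/2\geq\Delta_{N_0+1}$. We apply Eq.~\eqref{eq:pauli} to the finitely many terms with $N_0<N<N_1$, and Eq.~\eqref{eq:bound} to all later ones. This yields
\begin{align}
S(t)=1+\sum_{N=1}^{N_0}S_N(t)+O(t^{\Delta_{N_0+1}}).
\label{eq:allorders}
\end{align}
Thus $S(t)$ has an asymptotic expansion in $\sqrt t$ to all orders, and the case $N_0=2$ is Eq.~\eqref{eq:main}. The bounds are Gaussian in $p$, so they also allow a thermal average over the impurity momentum.

\section{Exact short-time dynamics}
\label{sec:short}

\subsection{Two-body term}

For $N=1$, Eq.~\eqref{eq:chain} contains only the two-body T matrix. With the relative momentum $\k=(1-u)\q-u\p$,
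\begin{align}
\tilde S_1(E)=\frac{4\pi n}{E^2}\left\langle\frac1{\sqrt{E-k^2}-1/a+R^*(E-k^2)}\right\rangle .
\label{eq:S1E}
\end{align}
We expand in $E^{-1/2}$ and invert with $E^{-b}\to(it)^{b-1}/\Gamma(b)$. For $R^*=0$ this gives
\begin{align}
S_1(t)=4\pi n\sum_{j,l\geq0}\frac{\big(\frac{j+1}2\big)_l}{l!\,\Gamma\big(\frac{j+5}2+l\big)}\frac{\langle k^{2l}\rangle}{a^j}(it)^{\frac{j+3}2+l},
\label{eq:S1}
\end{align}
where $(b)_l$ is the rising factorial. The terms with $l=0$ are the expansion of the result of Ref.~\cite{Skou}. At $T=0$ and $\p=0$ we have $n=k_F^3/6\pi^2$, $k_F^2t=\mu x$ and $\langle k^{2l}\rangle=3(k_F/\mu)^{2l}/(2l+3)$. The terms with $j=0$ then give the bracket in Eq.~\eqref{eq:intro}.

\subsection{Three-body term}

The amplitudes $U_N$ do not depend on the occupations. We can therefore read off $U_2$ from a medium with just two occupied states $\q_1$ and $\q_2$, for which $S=1+U_1(\q_1)+U_1(\q_2)+U_2$. In the three-body center-of-mass frame, the fermion momenta and the kinetic energy are
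\begin{align}
\k_i=\q_i-\frac{u}{1+u}(\p+\q_1+\q_2),\qquad \varepsilon=k_1^2+k_2^2+2u\,\k_1\cdot\k_2 .
\end{align}
We need the resolvent at energy $-\kappa^2$, where $\kappa^2=E-\varepsilon$. The operator \eqref{eq:Phi} acts on the momentum of the fermion outside the molecule, and equals $\Phi=D^{-1}+\K$ with
\begin{align}
D(k)=\frac{4\pi}{\kappa_k-1/a+R^*\kappa_k^2},\qquad
\K(\k,\k')=\frac1{\kappa^2+k^2+k'^2+2u\,\k\cdot\k'},
\label{eq:DK}
\end{align}
and $\kappa_k^2=\kappa^2+k^2\cos^2\phi$.

The interaction turns the initial state into $|v\rangle=|\k_2\rangle-|\k_1\rangle$, so that $\tilde S=E^{-1}+E^{-2}\langle v|\Phi^{-1}|v\rangle$. The part $D$ of $\Phi^{-1}$ gives the two amplitudes $U_1$. Writing $X=\Phi^{-1}-D$ and returning to the gas, we obtain
\begin{align}
\tilde S_2(E)=\frac{n^2}{2E^2}\big\langle X(\k_1,\k_1)+X(\k_2,\k_2)-2X(\k_1,\k_2)\big\rangle .
\label{eq:S2E}
\end{align}
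At $T>0$, Eqs.~\eqref{eq:S1E} and \eqref{eq:S2E} are to be inverted before the average is taken.

\subsection{Solution at unitarity}

For $1/a=R^*=0$ we can invert $\Phi$ in every partial wave. We combine Efimov's separation of variables~\cite{Efimov,Werner} with the Kontorovich-Lebedev transform, which was applied to zero-range problems in Ref.~\cite{Gasaneo}.

Set $\kappa=1$. Let $\bf r$ be the separation of fermion 1 from the impurity, and $\boldsymbol\rho\cos\phi$ the position of fermion 2 relative to their center of mass. The kinetic energy is then $-\nabla_r^2-\nabla_\rho^2$. In these coordinates, a decaying antisymmetric solution of the free equation with singular part $\xi(\boldsymbol\rho)/4\pi r$ behaves as $\xi/4\pi r-\Phi\xi$ when $r\to0$.

With $r=\mathcal R\cos\beta$ and $\rho=\mathcal R\sin\beta$, the free equation is solved for every real $s$ by
\begin{align}
\chi=\frac{K_{is}(\mathcal R)\varphi_l(\beta)}{r\rho}Y_{lm}(\hat{\boldsymbol\rho}),\qquad
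\varphi_0=\sinh s\beta,\qquad \varphi_l=(\partial_\beta-l\cot\beta)\varphi_{l-1}.
\end{align}
Here $K_{is}$ is a modified Bessel function, and $\varphi_l$ is the solution of $\varphi_l''=[s^2+l(l+1)/\sin^2\beta]\varphi_l$ that is regular at $\beta=0$. We antisymmetrize by subtracting $\chi$ with the fermions exchanged. At $r=0$ the exchanged coordinates are $\boldsymbol\rho\cos\phi$ and $-\boldsymbol\rho\sin\phi$, which corresponds to $\beta=\phi$. In the direct term, $\beta\simeq\pi/2-r/\rho$. Reading off the constant part, we find
\begin{align}
\Phi\,\frac{K_{is}(\rho)}{\rho}Y_{lm}=\frac{\lambda_l(1-\eta_l)}{4\pi}\frac{K_{is}(\rho)}{\rho^2}Y_{lm},\qquad
\lambda_l=\frac{\varphi_l'(\frac\pi2)}{\varphi_l(\frac\pi2)},\qquad
\eta_l=\frac{(-1)^{l+1}\varphi_l(\phi)}{\sin\phi\cos\phi\,\varphi_l'(\frac\pi2)} .
\label{eq:eigen}
\end{align}
The same relation with $\eta_l=0$ holds for $D^{-1}$. For $l=1$ we recover the function in Eq.~\eqref{eq:C}. A real root of $\eta_l(s)=1$ is the condition for the Efimov effect, and $\eta_l<1$ for all real $s$ when $m/\mim<13.6$~\cite{Efimov,Petrov}.

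The Kontorovich-Lebedev inversion formula expands a radial function as
\begin{align}
f(\rho)=\frac2{\pi^2}\int_0^\infty\!ds\,s\sinh(\pi s)\frac{K_{is}(\rho)}{\rho^2}\int_0^\infty\!d\rho'\rho'K_{is}(\rho')f(\rho').
\end{align}
Equation~\eqref{eq:eigen} then gives $\Phi^{-1}f$ and $Df$. We apply this to the partial waves $j_l(y\rho)$ of a plane wave, where $y=k\cos\phi/\kappa$. Including the Jacobian $\cos^3\phi$, we have
\begin{align}
X(\k,\k')=32\cos^3\phi\sum_l(2l+1)P_l(\hat\k\cdot\hat\k')\int_0^\infty\!ds\,\frac{s\sinh\pi s}{\lambda_l}\frac{\eta_l}{1-\eta_l}I_l(y)I_l(y'),
\label{eq:Xpre}
\end{align}
with $I_l(y)=\int_0^\infty d\rho\,\rho K_{is}(\rho)j_l(y\rho)$. To define the two separate integrals, one damps the plane waves by $e^{-\epsilon\rho}$. The damping can be removed in their difference, since $\eta_l$ decays as $e^{-(\pi/2-\phi)s}$ up to powers of $s$.

To simplify Eq.~\eqref{eq:Xpre}, we use the moments
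\begin{align}
M_j=\int_0^\infty\!d\rho\,\rho^{j+1}K_{is}(\rho)=2^j\big|\Gamma\big(1+\tfrac{j+is}2\big)\big|^2,\qquad M_j=(s^2+j^2)M_{j-2}.
\end{align}
The power series of $j_l$ gives $I_l=M_lF_l/(2l+1)!!$, where
\begin{align}
F_l(y)=y^l\,{}_2F_1\big(1+\tfrac{l+is}2,1+\tfrac{l-is}2;l+\tfrac32;-y^2\big).
\end{align}
The recursion for $\varphi_l$ gives $\lambda_0=s\coth(\pi s/2)=M_0/M_{-1}$ and $\lambda_l\lambda_{l-1}=s^2+l^2$. Hence $\lambda_l=M_l/M_{l-1}$, and $s\sinh(\pi s)M_l^2/\lambda_l=\frac{\pi^2}2\prod_{j=0}^l(s^2+j^2)$. Restoring $\kappa$, we arrive at
\begin{align}
X(\k,\k')&=\frac{16\pi^2\cos^3\phi}{\kappa^4}\sum_l\frac{(2l+1)P_l(\hat\k\cdot\hat\k')}{[(2l+1)!!]^2}\int_0^\infty\!ds\,w_l(s)F_l(y)F_l(y'),\nn\\
w_l(s)&=\frac{\eta_l}{1-\eta_l}\prod_{j=0}^l(s^2+j^2).
\label{eq:X}
\end{align}

Equations~\eqref{eq:S2E} and \eqref{eq:X} give $S_2$ at unitarity to all orders. A term of degree $2j$ in the momenta involves only $l\leq j$, and it is inverted by
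\begin{align}
E^{-2}\kappa^{-2j-4}\ \to\ \frac{(it)^{j+3}}{(j+3)!}\,{}_1F_1(j+2;j+4;i\varepsilon t).
\end{align}
Each coefficient of $S_2$ is therefore a finite sum of one-dimensional integrals of elementary functions. The terms with $j\leq3$, together with Eqs.~\eqref{eq:main} and \eqref{eq:S1}, fix the many-body response through order $t^6$.

\subsection{Leading coefficients}

Define $\k_\pm=(\k_1\pm\k_2)/2$. In the combination \eqref{eq:S2E}, the $s$ wave enters as $[F_0(y_1)-F_0(y_2)]^2$, which is of fourth degree. The only term of second degree is the $p$-wave term, proportional to $(\k_1-\k_2)^2=(\q_1-\q_2)^2$. Using $F_0\simeq1-(s^2+4)y^2/6$, $F_1\simeq y-(s^2+9)y^3/10$ and $F_2\simeq y^2$, we obtain
\begin{align}
S_2(t)=\frac{4\pi^2}3\,\C\,n^2\langle q^2\rangle\,t^4+\frac{i\pi^2}{15}\,n^2\langle\mathcal D\rangle\,t^5+O(t^6).
\label{eq:S2}
\end{align}
Here $\C=\frac16\cos^5\phi\int_0^\infty w_1\,ds$ is the coefficient \eqref{eq:C}, and
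\begin{align}
\mathcal D=24\,\C\,\varepsilon k_-^2+\frac{4\cos^7\phi}{45}\Big[(5J_0-6J_1+J_2)(\k_+\!\cdot\k_-)^2+3(J_2-J_1)k_+^2k_-^2-3J_1k_-^4\Big],
\end{align}
with $J_0=\int_0^\infty(s^2+4)^2w_0\,ds$, $J_1=\int_0^\infty(s^2+9)w_1\,ds$ and $J_2=\int_0^\infty w_2\,ds$. At $T=0$ we have $n^2\langle q^2\rangle=k_F^8/60\pi^4$, which completes the derivation of Eq.~\eqref{eq:intro}.

The scattering length enters $U_2$ only through $\sqrt\tau/a$, and Eq.~\eqref{eq:pauli} arises from the momenta alone. The $t^4$ term is thus the same away from resonance. For any $a\neq0$, $T$ and $\p$, and with units restored,
\begin{align}
S(t)=1+S_1(t)+\frac{\pi^2}{12}\,\C\,n^2\langle q^2\rangle\Big(\frac{t}{m_r}\Big)^4+O(t^{9/2}).
\label{eq:general}
\end{align}

At unitarity, $\tilde S_2$ expands in integer powers of $1/E$. It has no discontinuity at large $|E|$ for $T=0$, so the three-body term leaves no trace in the high-frequency tail of the spectral function. It could not have been found from that tail.

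The static impurity provides an independent check of Eq.~\eqref{eq:X} to all orders in $\K$. For $\phi\to0$ only $\eta_0=-1/\cosh(\pi s/2)$ survives. Then $\C=0$ and
\begin{align}
J_0=-\frac12\int_0^\infty\!ds\,\frac{s^2(s^2+4)^2}{\cosh^2(\pi s/4)}=-\frac{12288}{35\pi},\qquad
U_2\simeq\frac{\pi^2J_0}{270}(q_1^2-q_2^2)^2\tau^5=-\frac{2048\pi}{1575}(q_1^2-q_2^2)^2\tau^5 .
\end{align}
In this limit the fermions move independently, and $U_2$ is the $2\times2$ determinant of the one-particle amplitudes
\begin{align}
4\pi e^{\tau q'^2}\sum_{j,l\geq0}\frac{(-q'^2)^j(-q^2)^l\,\tau^{3/2+j+l}}{\Gamma(5/2+j+l)} .
\end{align}
The leading term of this determinant is $(q_1^2-q_2^2)^2\tau^5$ times
\begin{align}
16\pi^2\left[\frac1{\Gamma(\frac52)\Gamma(\frac92)}-\frac1{\Gamma(\frac72)^2}\right]=-\frac{2048\pi}{1575},
\end{align}
in agreement with the three-body solution.

\subsection{Finite range parameter}

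For $R^*>0$ no condition on the masses is needed. At $E=1$, we write Eq.~\eqref{eq:Phi} as $g^2\Phi=1+H_d+g^2\Phi_0-g^2/4\pi a$. For a fixed number of fermions, $\Phi_0$ is bounded relative to $1+H_d$ at every mass ratio (Lemma~1 of Ref.~\cite{MS}). Its energy denominators stay comparable to their unperturbed values under small complex shifts of $\PP_j$ and $\mathcal E_j$. Hence $(g^2\Phi)^{-1}$ has a convergent Neumann series for small $g^2$ and $g^2/a$, which is analytic in the external momenta near zero. Dimensional analysis of Eq.~\eqref{eq:chain} then gives
\begin{align}
\tilde U_N=\frac{g^{2N}}{E^{2N+1}}\,\mathcal F_N\Big(\frac{\q_i}{\sqrt E},\frac{\q_i'}{\sqrt E},\frac{\p}{\sqrt E},\frac{g^2}{\sqrt E},\frac{g^2}{aE}\Big),
\end{align}
with $\mathcal F_N$ analytic at the origin.

This series in $E^{-1/2}$ converges once $|E|$ exceeds a quadratic function of the momenta. It can thus be inverted, and summed over momenta, term by term at small $t$. Antisymmetry now implies $S_N=O(t^{2N+L_N})$, and Eq.~\eqref{eq:easy} controls large $N$. Therefore $S=1+S_1+S_2+O(t^8)$.

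The leading part of $S_2$ is of order $g^4$. It comes from $X\simeq-D\K D$ with $D\simeq g^2/E$, and from the term $-2u\,\k\cdot\k'/E^2$ of $\K$. Equation~\eqref{eq:S2E} gives $\tilde S_2\simeq2ug^4n^2\langle q^2\rangle E^{-6}$. With units restored,
\begin{align}
S(t)=1+S_1(t)+\frac{i\pi^2n^2\langle q^2\rangle}{120\,m_r^4\,\mim R^{*2}}\,t^5+O(t^{11/2}).
\label{eq:narrow}
\end{align}
Here $S_1$ follows from Eq.~\eqref{eq:S1E}. Its first two terms are those found in Ref.~\cite{PL}.

\section{Accuracy of one particle-hole excitation}
\label{sec:tbm}

We can now test the TBM for a mobile impurity. At $T=0$ and $\p=0$, the equations of Ref.~\cite{PL} with one particle-hole excitation are solved by
\begin{align}
\tilde S_{\rm TBM}(E)^{-1}=E-\sum_\q n_\q\bigg[D_\q^{-1}+\sum_\k\frac{n_\k}{E+\epsilon_\k-\epsilon_\q+\epsilon_{\q-\k,\rm im}}\bigg]^{-1},
\end{align}
where $D_\q/4\pi$ is the fraction averaged in Eq.~\eqref{eq:S1E}. This expression has a convergent expansion in $E^{-1/2}$ at large $E$.

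Its term of first order in the occupations is $\tilde S_1$. Its second-order term is Eq.~\eqref{eq:S2E} with $X$ replaced by the Born approximation $-D\K D$. Indeed, Pauli blocking supplies the diagonal elements $\K(\k_i,\k_i)$, and the iterated self-energy supplies $\K(\k_1,\k_2)=1/E$. For $R^*=0$, each occupation factor comes with a factor $E^{-3/2}$, so all higher terms are $O(t^{9/2})$.

Expanding $-D\K D$ directly with Eq.~\eqref{eq:DK} gives $\C_{\rm TBM}=u$. In Eq.~\eqref{eq:C}, the Born approximation replaces $\eta_1/(1-\eta_1)$ by $\eta_1$. The integral then follows by differentiating $\int_0^\infty ds\,\sinh(s\phi)/\sinh(\pi s/2)=\tan\phi$, and the result is again $u$. This checks the normalization of Eq.~\eqref{eq:C} at every mass ratio. Subtracting the two expressions, we find
\begin{align}
S(t)-S_{\rm TBM}(t)=\frac{\C-u}{45\pi^2}(\mu x)^4+O(x^{9/2}),\qquad
\C-u=\frac{\cos^5\phi}6\int_0^\infty\!ds\,\frac{s^2(1+s^2)\eta_1^2}{1-\eta_1}.
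\label{eq:error}
\end{align}
The integrand is positive. For any finite impurity mass in our range, and at any scattering length, the TBM is thus exact through $t^{7/2}$ and fails at $t^4$.

The failure is small. For a heavy impurity, $\eta_1\simeq su/[3\sinh(\pi s/2)]$ gives $\C-u\simeq8u^2/105\pi$. For equal masses, the integrand in Eq.~\eqref{eq:error} equals $0.0204$, $0.0359$, $0.0197$, $0.0064$, $0.0016$ and $0.0003$ at $s=1,\dots,6$. A trapezoidal estimate by hand then gives $\C\simeq0.507$, compared with $\C_{\rm TBM}=1/2$. The three-body term is about $0.0183\,(t/\tf)^4$, and the leading error of the TBM is about $2.5\times10^{-4}\,(t/\tf)^4$. This supports the expectation of Ref.~\cite{PL}, drawn from the static limit, that the TBM is accurate for mobile impurities at short times.

For $R^*>0$, the $t^5$ term in Eq.~\eqref{eq:narrow} is itself a Born term, and terms with three occupation factors are $O(t^6)$. The TBM is then exact at least through $t^5$.

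\section{Outlook}
\label{sec:outlook}

We have shown that the early dynamics of an impurity in a Fermi sea is given by a convergent series of few-body terms, whose onset is delayed by the Pauli principle. The closed form of the three-body term extends the exact response at unitarity from order $t^{3/2}$ to order $t^6$.

These coefficients are benchmarks for approximate theories of impurity recoil, such as that of Ref.~\cite{MassGap}, since the $t^4$ three-body term vanishes for a static impurity. They also show where Fermi statistics first matters. The independent-particle form $S\simeq e^{S_1}$, which Ref.~\cite{Rautenberg} compares with experiment using the leading term of $S_1$, contains a contribution $S_1^2/2\propto n^2t^3$ that is absent from the exact response.

Some questions remain open. We have not optimized the constant in Eq.~\eqref{eq:bound}, so we give no numerical range of validity. We also do not claim that the series converges after it is reordered in powers of $\sqrt t$. For $1/13.6<\mim/m<0.36$ at $R^*=0$, our formulas for $S_1$ and $S_2$ still hold, but the bound of Ref.~\cite{MS} does not control the higher clusters. For still lighter impurities, the integrand of Eq.~\eqref{eq:C} develops a pole at the Efimov exponent, and a three-body parameter is required.

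\appendix

\section{Bound on the clusters at a broad resonance}
\label{app:bound}

In this appendix, $C$ denotes constants that depend only on the mass ratio, and $\psi$ is normalized.

\emph{Complex momenta.} Let $\PP=\PP'+i\PP''$ and $h=\langle\psi|H(\PP',0)|\psi\rangle$. The total momentum enters only through the kinetic energy of the impurity and does not affect the contact condition. The form domain is therefore independent of $\PP$, and
\begin{align}
\langle\psi|H(\PP'+\boldsymbol\delta,0)|\psi\rangle=h+\boldsymbol\delta\cdot{\bf v}+u\,\boldsymbol\delta\cdot\boldsymbol\delta
\end{align}
for some real vector $\bf v$. This is non-negative for all real $\boldsymbol\delta$, so $|{\bf v}|\leq2\sqrt{uh}$. We set $\boldsymbol\delta=i\PP''$, allow $1/a$ to be complex, and use Eq.~\eqref{eq:contact}. For any $0<\theta\leq1$,
\begin{align}
\big|\langle\psi|H(\PP,1/a)|\psi\rangle-h\big|\leq C\big(|\PP''|+|a|^{-1}\big)\sqrt h+|\PP''|^2
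\leq\frac\theta2h+\frac{C}{\theta}\big(|\PP''|^2+|a|^{-2}\big).
\label{eq:rel}
\end{align}

\emph{Resolvents.} Let $|\sigma|=1$ and $\theta={\rm Re}\,\sigma>0$. The inverse Laplace transform of Eq.~\eqref{eq:chain} is
\begin{align}
U_N(\sigma;Y)=\sigma^{2N}\sum_{\rm orderings}\pm\int_{{\rm Re}\,z=z_0}\frac{dz}{2\pi i}\,e^z\langle0|\mathcal G_{2N}B^\#\cdots B^\#\mathcal G_0|0\rangle,
\label{eq:brom}
\end{align}
where $\mathcal G_j^{-1}=\sigma[H(\PP_j,1/a)-\mathcal E_j]+z$. With the last constant of Eq.~\eqref{eq:rel}, we choose
\begin{align}
z_0=N+b,\qquad b=2\max_j\Big[\frac C\theta\big(|\PP_j''|^2+|a|^{-2}\big)+|\mathcal E_j|\Big].
\end{align}
Define $W_j=\theta H(\PP_j',0)+z_0$. Equation~\eqref{eq:rel} implies ${\rm Re}\,\mathcal G_j^{-1}\geq W_j/2$ as forms. The Lax-Milgram lemma and Eq.~\eqref{eq:contact} then give
\begin{align}
\|W_j^{1/2}\mathcal G_jW_j^{1/2}\|\leq2,\qquad
\|BW_j^{-1/2}\|\leq C(\theta z_0)^{-1/4},\qquad
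\|W_j^{-1/2}\|\leq z_0^{-1/2}.
\end{align}

A nonzero ordering begins with an absorption and ends with an emission. Its $2N-1$ inner resolvents supply $4N-2$ factors $W_j^{-1/2}$. We pair each vertex with the adjacent factor on the side with more fermions, which leaves $2N-2$ factors unpaired. The inner part of the chain is thus bounded by $C^N(\theta z_0)^{-N/2}z_0^{1-N}$.

The two outer resolvents are numbers of the form $1/(z+{\rm const})$, whose denominators have real part at least $z_0/2$. By the Cauchy-Schwarz inequality, the modulus of their product integrates to at most $C/z_0$. Summing over orderings and using $z_0\geq N$, we obtain
\begin{align}
|U_N(\sigma;Y)|\leq(2N)!\,C^N(\theta N^3)^{-N/2}e^{b}.
\label{eq:Ubound}
\end{align}

\emph{Analyticity.} The forms $\mathcal G_j^{-1}$ are polynomials in $\sigma$ and $Y$. For $Y$ in a compact complex set and $\sigma$ in a compact subset of the right half-plane, the same estimates hold with a single large $z_0$, and the integral \eqref{eq:brom} converges uniformly. Hence $U_N$ is entire in $Y$ and analytic for ${\rm Re}\,\sigma>0$. The scaling relation for real arguments then extends to $U_N(\sigma;Y)=\sigma^{3N/2}U_N(1;\sqrt\sigma\,Y)$. This continues $U_N$ to imaginary $\sigma$ and proves Eq.~\eqref{eq:scale} for complex $\zeta$.

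\emph{Choice of rotation.} Let $Y$ be real with $\q_i'=\q_i$, and write $it=\zeta^2\sigma$ with $|\sigma|=1$. If $\cos\arg(it)\geq1/N$, we take $\zeta$ real. Otherwise we take $\theta=1/N$, so that $|\arg\zeta|\leq\frac12\arcsin(1/N)$. In both cases $\theta\geq1/N$ and $|{\rm Im}\,\zeta|^2\leq|t|/N^2$.

Put $Q^2=p^2+\sum_iq_i^2$. Then $|\PP_j|^2\leq(N+1)Q^2$ and $|\mathcal E_j|\leq Q^2$. For the arguments $\zeta Y$ we therefore have $b\leq C|t|(Q^2+N/a^2)$. Since $(2N)!/N!\leq(2N)^N$ and $\theta N^3\geq N^2$, Eqs.~\eqref{eq:scale} and \eqref{eq:Ubound} give
\begin{align}
\frac{|U_N(it;Y)|}{N!}\leq\big(C|t|^{3/2}\big)^Ne^{C|t|(Q^2+N/a^2)} .
\end{align}
The sum over momenta now factorizes, and Eq.~\eqref{eq:bound} follows.

\section{The limit $R^*\to0$}
\label{app:limit}

We show that the zero-range limit commutes with the sum over $N$. For $R^*>0$, $S(t)=\int d\omega\,A(\omega)e^{-i\omega t}$ is the characteristic function of a probability measure, the spectral function $A$.

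Since $H\geq-1/(\gamma a)^2$, Eq.~\eqref{eq:easy} extends to ${\rm Im}\,t\leq0$, with $n$ replaced by $\sum_\q n_\q e^{|t|q^2}$ and with a prefactor $e^{C|t|(p^2+a^{-2})}$. The cluster series is thus analytic in a half-disk that does not depend on $R^*$, and it has boundary values $S(t)$. A characteristic function with this property is represented in the half-disk by its Laplace integral~\cite{Lukacs}. For small $\tau>0$, the series at $t=-i\tau$ therefore equals $\int d\omega\,A(\omega)e^{-\omega\tau}$.

For real $Y$, the proof of Eq.~\eqref{eq:Ubound} uses only Eq.~\eqref{eq:contact}, so it holds uniformly in $R^*\geq0$. With $\theta=1$, it dominates the series at small real $\tau$.

As $R^*\to0$, the operator \eqref{eq:Phi} decreases monotonically at large real $E$, and $\Phi^{-1}$ converges strongly. The resolvent blocks in Eq.~\eqref{eq:chain} are built from $\Phi^{-1}$ and bounded operators that do not depend on $R^*$. Each chain thus converges, and Vitali's theorem extends this to the contour in Eq.~\eqref{eq:brom}. By dominated convergence, the Laplace transform of $A$ tends to the zero-range series.

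That series tends to $1$ as $\tau\to0$. By the continuity theorem for Laplace transforms, $A$ converges weakly to a probability measure, and so $S(t)$ converges for all real $t$. The Laplace transform of the limiting measure and the zero-range series agree for small $\tau>0$. Both are analytic in a half-disk and continuous up to real $t$, the latter by Eq.~\eqref{eq:bound}. They therefore agree at short real times.

\end{document}
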